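\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,left=3cm,right=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newtheorem{alg}{Algorithm}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\gz}{\mathbb{Z}}
\newcommand{\gq}{\mathbb{Q}}
\newcommand{\gc}{\mathbb{C}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\co}{{\mathcal O}}

\title{\bf Undecidability of Rational Integrability in Pencils\\ and of Rational Reduction of Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two extensions of Poincar\'e's problem: to decide whether a pencil of polynomial vector fields has a member with a rational first integral, and to decide whether a polynomial vector field can be rationally projected onto a plane foliation, or onto any foliation on a variety of smaller dimension. We show that the solutions of either problem can be the rational points of an arbitrary projective variety over $\gq$, even for quadratic vector fields. By the recent negative answer to Hilbert's tenth problem over $\gq$, both problems are therefore undecidable, and the degrees of the first integrals and of the projections have no computable bound. In contrast, projections onto foliated surfaces of general type satisfy a linear degree bound.
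\end{abstract}

\section{Introduction}

After the work of Darboux \cite{dar}, Poincar\'e \cite{poi} asked how one can recognize that a polynomial differential equation in the plane has a rational first integral. Painlev\'e \cite{pai} placed this question within a wider one, that of recognizing when an equation can be reduced to simpler equations. In this paper we study two forms of these questions in arbitrary dimension. The first concerns first integrals of the members of a pencil of vector fields. The second concerns lowering the order of a single equation by a rational change of variables. We shall prove that each of them contains Hilbert's tenth problem over the rational numbers.

For a single plane foliation, Poincar\'e observed that it suffices to bound the degree of the first integral. Bounds under hypotheses on the singularities are due to Cerveau and Lins Neto \cite{cln} and to Carnicer \cite{car}. Lins Neto \cite{l-n} found pencils of foliations with constant local types whose integrable members have first integrals of unbounded degree. Galindo and Monserrat gave decision algorithms when the cone of curves of the surface obtained by blowing up the dicritical points is polyhedral \cite{gm1}, and when there is only one dicritical divisor \cite{gm2}. The case of bounded genus is treated in \cite{ps,gmp}. Finally, Huang, Liu and Zhang \cite{hlz} have recently given an algorithm for every foliation of a projective surface defined over $\overline{\gq}$.

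Two questions come next. In applications the equation usually depends on parameters, and one wants the values for which it has a first integral; see \cite{mo} for a typical case. The simplest families are the pencils $t_0\xi_0+t_1\xi_1$, like those of Lins Neto. \emph{Can one decide whether some member of a pencil has a rational first integral?} On the other hand, a vector field in more than two variables can be studied by means of the plane theory when a rational map sends its orbits onto the leaves of a plane foliation. \emph{Can one decide whether such a map exists, or, more generally, whether the order of the equation can be lowered at all?}

Our main result (Theorem \ref{universal}) attaches to any projective variety $Z$ over $\gq$ a pencil of quadratic vector fields and a Lotka--Volterra system, both with real algebraic coefficients. The members of the pencil having a rational first integral are in bijection with $Z(\gq)$. The Lotka--Volterra system has no rational first integral, all its projections are two-dimensional, and they too are in bijection with $Z(\gq)$. This statement is unconditional. Combined with the negative solution of Hilbert's tenth problem over $\gq$ given in the preprint \cite{oai}, it shows that \emph{both questions have a negative answer}, for quadratic vector fields and also for vector fields with integer coefficients (Theorem \ref{undec}). Hence Poincar\'e's strategy fails for both problems: no degree bound can be computed, even from the full list of coefficients (Corollary \ref{nobound}). For projections onto surfaces foliated by a foliation of general type, on the contrary, there is a bound that is linear in the degree of the foliation (Proposition \ref{gt}).

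The number of variables is part of the input in these results. We do not settle the problem of deciding whether one given vector field in three or more variables has a rational first integral; Remark \ref{limits} explains why our construction does not reach it.

Other undecidable problems on algebraic differential equations appear in \cite{dl,kor}. Closest to our first question is the known undecidability of the existence of rational solutions for linear equations with many parameters, where each unknown of a Diophantine equation is represented by its own parameter \cite{bou}. Here there is one parameter, or none. The unknowns are instead the exponents of a monomial. A single determinant with entries in a large number field forces a matrix of exponents to have rank one. The encoding of quadratic equations by rank conditions is familiar from the MinRank problem \cite{bfs}, and we exclude non-monomial solutions with the methods of Kolchin, Ax and Rosenlicht \cite{kol,ax,ros}. Our projections are the analogues, for foliations, of the fibrations of differential equations with a fixed time variable considered in \cite{mp}.

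Section \ref{UNO} contains the preliminaries. In Section \ref{DOS} we determine the first integrals and the projections of the two classes of equations that we need, and we prove the bound for targets of general type. Section \ref{TRES} gives the construction, the undecidability results and two examples.

\section{Preliminaries and notations}\label{UNO}

Varieties carrying a foliation are irreducible and complex. In algorithmic statements the coefficients are algebraic numbers, given exactly. A \emph{foliation} $\cf$ on a variety $X$ will always be a foliation by curves, that is, a non-zero $\gc$-derivation $\partial$ of the field $\gc(X)$, considered up to multiplication by a non-zero rational function. Each such multiple is a \emph{generator} of $\cf$. A \emph{rational first integral} is a non-constant $f\in\gc(X)$ with $\partial f=0$. A foliation on $\gp^n$ has \emph{degree} $r$ if its canonical bundle is $K_\cf=\co(r-1)$. For $\nu\in\gz^N$ we write $x^\nu=x_1^{\nu_1}\cdots x_N^{\nu_N}$.

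\begin{de}\label{defproj}
Let $\cf$ be a foliation on a variety $X$ of dimension $n\geq3$. A \emph{projection} of $\cf$ of dimension $j$, where $2\leq j<n$, is a field $\gc\subset E\subset\gc(X)$ of transcendence degree $j$, algebraically closed in $\gc(X)$, such that $0\neq\partial(E)\subseteq E$ for some generator $\partial$. We say that $\cf$ \emph{reduces to the plane} if there are algebraically independent $f,g\in\gc(X)$ such that $\partial f\neq0$ and $\partial g/\partial f\in\gc(f,g)$.
\end{de}

Geometrically, a projection is a dominant rational map onto a variety of dimension $j$ which sends the leaves of $\cf$ onto the leaves of a foliation. For $j=1$ this condition would be empty, and if $\partial(E)=0$ then $E$ consists of first integrals. A $\partial$-stable subfield has a $\partial$-stable algebraic closure in $\gc(X)$, so requiring $E$ to be algebraically closed is only a normalization. In particular, a reduction to the plane gives a projection of dimension $2$, as one sees with the generator $\partial/\partial f$, meaning $(\partial f)^{-1}\partial$.

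The next two lemmas are standard \cite{ax,ros}. We include their short proofs.

\begin{lem}\label{residue}
Let $E\subseteq L$ be a finitely generated extension of fields of characteristic zero. Let $c_1,\ldots,c_k\in E$ be linearly independent over $\gq$ and let $f_1,\ldots,f_k\in L^*$. If $\sum c_i\,df_i/f_i=0$ in $\Omega_{L/E}$, then every $f_i$ is algebraic over $E$.
\end{lem}

\begin{proof}
Suppose that $f_1$ is transcendental over $E$ and complete it to a transcendence basis $f_1,y_2,\ldots,y_e$. Then $L$ is a function field in one variable over $E'=E(y_2,\ldots,y_e)$, and the relation holds in $\Omega_{L/E'}$. Taking residues at a zero of $f_1$ gives $\sum c_i\operatorname{ord}(f_i)=0$ with $\operatorname{ord}(f_1)>0$, a contradiction.
\end{proof}

\begin{lem}\label{descent}
Let $\partial$ be a derivation of a field $L$, let $C$ be its kernel, and let $P$ be a finite-dimensional $C$-vector space. Every $L$-subspace of $L\otimes_CP$ which is stable under $\partial\otimes1$ is spanned by elements of $P$.
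\end{lem}

\begin{proof}
Fix a basis of $P$ and take the reduced echelon basis of the subspace. The derivative of any of its vectors belongs to the subspace and vanishes in all pivot positions. Hence it is zero.
\end{proof}

\emph{Hilbert's tenth problem over $\gq$} asks whether a given polynomial with integer coefficients, in any number of variables, has a rational zero. The main theorem of \cite{oai} states that no algorithm decides this. We need the following version of R.~Robinson's reduction to homogeneous equations (see \cite{mat}).

\begin{lem}\label{robinson}
Given a polynomial $F$ with integer coefficients, one can compute finitely many quadratic forms over $\gq$ which have a common non-trivial rational zero if, and only if, $F$ has a rational zero.
\end{lem}

\begin{proof}
By adding unknowns, replace $F=0$ with a system of equations $F_j(z_1,\ldots,z_k)=0$ of degree at most $2$. Consider the following quadratic forms in $X_0,\ldots,X_k,Y_1,\ldots,Y_4,p,q,r$:
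$$
X_0^2F_j\Big(\frac{X_1}{X_0},\ldots,\frac{X_k}{X_0}\Big),\qquad pr-q^2,\qquad (X_0-p+2r)^2,\qquad \sum_{i=1}^kX_i^2+\sum_{i=1}^4Y_i^2-p^2 .
$$
At a common rational zero with $X_0=0$ we have $p=2r$ and $q^2=2r^2$. So $p=q=r=0$, and then all the variables vanish. Thus a non-trivial zero yields a solution of the system.

Conversely, let $z$ be a rational solution. Choose $e\in\gq$ and put $(p,q,r)=(e^2,e,1)$, $X_0=e^2-2$ and $X_i=X_0z_i$. If $e$ is close enough to $\sqrt2$, then $p^2-\sum_{i\geq1}X_i^2$ is positive, and therefore it is a sum of four rational squares.
\end{proof}

\section{Foliations with a rational first integral or a projection}\label{DOS}

We start with diagonal linear systems, for which the criterion is a case of a theorem of Kolchin \cite{kol}.

\begin{lem}\label{diagonal}
Let $b,c_1,\ldots,c_N\in\gc(s)$, with $b\neq0$. The vector field
$$
\xi=b(s)\frac{\partial}{\partial s}+\sum_{i=1}^Nc_i(s)\,x_i\frac{\partial}{\partial x_i}
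$$
has a rational first integral if, and only if, there are $\nu\in\gz^N\setminus\{0\}$ and $p\in\gc(s)^*$ such that $\sum\nu_ic_i/b=p'/p$. In that case $x^\nu/p$ is a first integral.
\end{lem}

\begin{proof}
The equality $\sum\nu_ic_i/b=p'/p$ means exactly that $\xi(x^\nu/p)=0$. Let $F/G$ be a first integral, with $F,G\in\gc(s)[x_1,\ldots,x_N]$ coprime. Then $\xi F=\kappa F$ and $\xi G=\kappa G$ for some $\kappa$ in this ring. Since $\xi$ maps each space $\gc(s)x^\nu$ into itself, we have $\kappa\in\gc(s)$, and each term $T$ of $F$ or $G$ satisfies $\xi T=\kappa T$. If only one exponent occurred in $F$ and $G$, then $F/G$ would be an element of $\gc(s)$ with zero derivative. So two different exponents occur, and the quotient of the corresponding terms is a first integral $x^\nu/p$ with $\nu\neq0$.
\end{proof}

Our second class consists of logarithmic foliations. Let $\ell_0,\ldots,\ell_N$, with $N\geq n$, be linear forms on $\gp^n$ in \emph{general position}, that is, any $n+1$ of them are linearly independent. Put $x_i=\ell_i/\ell_0$ and
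$$
\omega_\rho=\sum_{i=1}^N\rho_i\frac{dx_i}{x_i}\qquad(\rho\in\gc^N).
$$

\begin{lem}\label{position}
If $\rho^1,\ldots,\rho^k\in\gc^N$ are linearly independent and $k\leq n$, then $\omega_{\rho^1}\wedge\cdots\wedge\omega_{\rho^k}\neq0$. Consequently, for a subspace $U\subseteq\gq^N$, the monomials $x^\nu$ with $\nu\in U\cap\gz^N$ generate a field of transcendence degree $\min(\dim U,n)$ over $\gc$.
\end{lem}

\begin{proof}
Choose a set $I\subseteq\{1,\ldots,N\}$ of $k$ indices such that the matrix $(\rho^a_i)_{a\leq k,\,i\in I}$ is invertible. By general position, a general point $q$ of $\bigcap_{i\in I}\{\ell_i=0\}$ lies on none of the remaining hyperplanes, and the functions $x_i$, $i\in I$, are part of a system of local coordinates at $q$. For $i\in I$, the function $\omega_{\rho^a}(x_i\,\partial/\partial x_i)$ is regular at $q$, with value $\rho^a_i$. This proves the first assertion. The second follows because $\omega_\nu=dx^\nu/x^\nu$.
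\end{proof}

Now let $w=(w_1,\ldots,w_N)$ be vectors spanning $\gc^c$, and assume that $n=N-c+1\geq3$. Define
$$
\varphi:\gc^N\rightarrow\gc^c,\qquad \varphi(\rho)=\sum\rho_iw_i,\qquad P=\ker\varphi .
$$
The space $P$ has dimension $n-1$. By Lemma \ref{position}, the common kernel of the forms $\omega_\rho$, $\rho\in P$, is a foliation on $\gp^n$, which we denote by $\cf_w$. The same lemma, with $k=n$, shows that a generator $\partial$ of $\cf_w$ satisfies
\begin{equation}\label{kernel}
\omega_\rho(\partial)=0\iff\rho\in P .
\end{equation}
For a subspace $U\subseteq\gq^N$, let $E_U$ be the algebraic closure in $\gc(\gp^n)$ of the field generated by the $x^\nu$ with $\nu\in U\cap\gz^N$.

\begin{teo}\label{structure}
Assume that $w_1,\ldots,w_N$ are linearly independent over $\gq$. Then:
\begin{itemize}
\item[(a)] $\cf_w$ has no rational first integral.
\item[(b)] For $2\leq j<n$, the map $U\mapsto E_U$ is a bijection from the set of $j$-dimensional subspaces $U\subseteq\gq^N$ such that $\varphi(U)$ lies in a complex line, onto the set of $j$-dimensional projections of $\cf_w$.
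\end{itemize}
\end{teo}

\begin{proof}
Write $L=\gc(\gp^n)$, let $\partial$ be any generator of $\cf_w$, and let $\cn\subset\Omega_{L/\gc}$ be the space of forms which vanish on $\partial$. The map $\rho\mapsto\omega_\rho$ identifies $L\otimes_\gc P$ with $\cn$. The forms $\omega_\rho$, $\rho\in P$, are closed and vanish on $\partial$, so the Lie derivative $\mathcal L_\partial$ kills them. Therefore $\mathcal L_\partial$ acts on $\cn$ as $\partial\otimes1$. The hypothesis says that $P\cap\gq^N=0$.

To prove (a), suppose that the kernel $C$ of $\partial$ is larger than $\gc$. The $L$-span of the forms $df$, $f\in C$, is a non-zero subspace of $\cn$, stable under $\mathcal L_\partial$. By Lemma \ref{descent}, it contains a form $\sum\gamma_i\,dx_i/x_i$ with $0\neq\gamma\in C\otimes_\gc P\subseteq C^N$. This form is zero in $\Omega_{L/C}$. Write $\gamma=\sum c_k\nu^k$, where the $c_k\in C$ are linearly independent over $\gq$ and $\nu^k\in\gz^N\setminus\{0\}$. By Lemma \ref{residue}, $x^{\nu^1}$ is algebraic over $C$, and so $\partial x^{\nu^1}=0$. Then (\ref{kernel}) gives $\nu^1\in P$, a contradiction.

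Next, let $U$ be as in (b), with basis $\nu^1,\ldots,\nu^j\in\gz^N$, and put $y_k=x^{\nu^k}$. Since $\varphi(\nu^1)\neq0$, we can write $\varphi(\nu^k)=\lambda_k\varphi(\nu^1)$ and, by (\ref{kernel}), normalize $\partial$ so that $\partial y_1=y_1$. As $\nu^k-\lambda_k\nu^1\in P$, we get
\begin{equation}\label{linear}
\partial y_k=\lambda_ky_k\qquad(1\leq k\leq j).
\end{equation}
Thus $E_U$ is a projection, and it has dimension $j$ by Lemma \ref{position}. If $E_U=E_{U'}$, the same lemma gives $\min(\dim(U+U'),n)=j<n$, whence $U=U'$.

Finally, let $E$ be a projection of dimension $j$, and choose $\partial$ with $0\neq\partial(E)\subseteq E$. The $L$-span of the forms $df$, $f\in E$, has dimension $j$ and is not contained in $\cn$. It is stable under $\mathcal L_\partial$, because $\mathcal L_\partial(df)=d(\partial f)$. So its intersection with $\cn$ is a stable subspace of dimension $j-1$. By (a) and Lemma \ref{descent}, this intersection equals $L\otimes P'$ for a complex subspace $P'\subseteq P$ of dimension $j-1\geq1$.

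Write each $\rho\in P'$ as $\sum c_k\nu^k$, where the $c_k\in\gc$ are linearly independent over $\gq$ and $\nu^k\in\gz^N$. Since $\omega_\rho$ is zero in $\Omega_{L/E}$, Lemma \ref{residue} shows that $x^{\nu^k}\in E$ for all $k$. Let $U$ be the $\gq$-span of all the vectors $\nu^k$ obtained in this way. Then $E_U\subseteq E$, so $\dim U\leq j$ by Lemma \ref{position} and because $j<n$. On the other hand $P'\subseteq U\otimes\gc$, and the inclusion is strict since $U\neq0$ and $P\cap\gq^N=0$. Hence $\dim U=j$, the space $\varphi(U\otimes\gc)$ is a line, and $E=E_U$.
\end{proof}

\begin{rem}\label{covers}
The proof remains valid if $L$ is any finite extension of $\gc(\gp^n)$. So algebraic changes of variables give no more projections of $\cf_w$ than rational ones.
\end{rem}

By (\ref{linear}), the targets of these projections are linear foliations. We close the section by showing that targets of general type behave quite differently. A two-dimensional projection $E$ is \emph{of general type} if $E=\gc(Y)$ for a smooth projective surface $Y$ on which the induced foliation $\cg$ has reduced singularities and $K_\cg$ is big. We use the following consequence of the effective birationality theorem of Spicer and Svaldi \cite{ss}: there are positive integers $a,b$ such that, for every such pair $(Y,\cg)$, the linear system $|aK_\cg+bK_Y|$ defines a birational map.

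\begin{pro}\label{gt}
Let $\cf$ be a foliation of degree $r$ on $\gp^n$. Every two-dimensional projection of $\cf$ of general type is generated, as a field, by quotients of forms of degree at most $(a+b)(r-1)$.
\end{pro}

\begin{proof}
Let $\pi:\gp^n\dashrightarrow Y$ be the corresponding map, which is a morphism outside a set of codimension two. We claim that $d\pi$ induces there a regular map $T_\cf\rightarrow\pi^*T_\cg$.

Let $q$ be a general point of a prime divisor $D=\{z=0\}$. Let $\partial$ and $\xi$ be local generators of $T_\cf$ at $q$ and of $T_\cg$ at $\pi(q)$. There is a rational function $h\neq0$ such that $\partial(\pi^*f)=h\,\pi^*(\xi f)$ for all $f$, and we must show that $h$ has no pole along $D$. If $\pi(q)$ is a regular point of $\cg$, it suffices to choose $f$ so that $\xi f$ is a unit. Otherwise $D$ is contracted to a reduced singularity. There we have formal coordinates $y_1,y_2$ with $\xi y_i=A_iy_i$, $A_1(0)\neq0$ and $A_2(0)/A_1(0)\notin\gq_{>0}$ \cite{bru}. The series $\pi^*y_i$ are non-zero, since $\pi$ has generic rank two, and they vanish along $D$ to orders $m_i>0$. Hence
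$$
h\,\pi^*A_i=\frac{\partial(\pi^*y_i)}{\pi^*y_i}=m_i\frac{\partial z}{z}+(\text{terms without pole along }D).
$$
If $h$ had a pole along $D$, the case $i=1$ would show that it is simple. Comparing polar parts would then give $A_2(0)/A_1(0)=m_2/m_1$, which is impossible. The claim follows.

Thus $\pi^*K_\cg$ has degree at most $r-1$. The pull-back $\pi^*N_\cg^*$ of the conormal bundle maps non-trivially to $\Omega^1_{\gp^n}$, so it has negative degree. Since $aK_\cg+bK_Y=(a+b)K_\cg+bN_\cg^*$, the sections of this line bundle pull back to forms of degree at most $(a+b)(r-1)$. Their quotients generate $\gc(Y)$.
\end{proof}

\section{Undecidability. Algorithm and examples}\label{TRES}

After a Veronese embedding, any projective variety over $\gq$ is cut out by quadrics. So let $Z\subseteq\gp^{m-1}$ be the zero locus, possibly reducible or empty, of quadratic forms given by symmetric rational matrices $Q_1,\ldots,Q_e$. Consider the $\gq$-vector space
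$$
V=\{A\in\gq^{m\times m}\mid A^t=A,\ \operatorname{tr}(Q_iA)=0\text{ for all }i\}.
$$
A non-zero column vector $u\in\gq^m$ represents a point of $Z(\gq)$ if, and only if, $uu^t\in V$. We shall assume that $\dim V\geq2$. This can be arranged, without changing $Z(\gq)$, by adding two variables $z_1,z_2$ and the form $z_1^2+z_2^2$.

Put $\theta_i=2^{1/3^i}$ for $1\leq i\leq4m$. These real numbers belong to the field $K=\gq(\alpha)$, where $\alpha=\theta_{4m}$, whose degree is $M=3^{4m}$. The products $\prod\theta_i^{e_i}$ with $e_i\in\{0,1,2\}$ are exactly the powers $1,\alpha,\ldots,\alpha^{M-1}$, each occurring once. Therefore:
\begin{itemize}
\item[$(*)$] A polynomial over $\gq$, of degree at most $2$ in each of $4m$ variables, which vanishes at $(\theta_1,\ldots,\theta_{4m})$ is zero.
\end{itemize}
Arrange the $\theta_i$ in four column vectors $g_1,g_2,h_1,h_2\in K^m$, and define a $\gq$-linear map
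$$
\Phi:V\oplus V\rightarrow K^2,\qquad \Phi(A,B)=\big(h_1^t(Ag_1+Bg_2),\ h_2^t(Ag_1+Bg_2)\big).
$$
For $u\in Z(\gq)$, let $U_u\subseteq V\oplus V$ be the plane spanned by $(uu^t,0)$ and $(0,uu^t)$, and put $\lambda(u)=(u^tg_2)/(u^tg_1)$. Both depend only on the projective point, and
\begin{equation}\label{lambda}
\Phi(0,uu^t)=\lambda(u)\,\Phi(uu^t,0).
\end{equation}
The next lemma is the heart of the construction.

\begin{lem}\label{code}
\begin{itemize}
\item[(a)] The maps $\Phi$ and $\lambda:Z(\gq)\rightarrow K$ are injective.
\item[(b)] Two linearly independent elements of $V\oplus V$ have $\gc$-proportional images under $\Phi$ if, and only if, they span the plane $U_u$ for some $u\in Z(\gq)$.
\item[(c)] The image of $\Phi$ spans $\gc^2$.
\end{itemize}
\end{lem}

\begin{proof}
By $(*)$, in all the identities below we may treat the entries of $g_1,g_2,h_1,h_2$ as indeterminates.

(a) If $h_1^t(Ag_1+Bg_2)$ vanishes identically, then $A=B=0$. If $(u^tg_2)(v^tg_1)=(v^tg_2)(u^tg_1)$ identically, then $u_av_b=v_au_b$ for all $a,b$, so $u$ and $v$ are proportional.

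(b) One implication is (\ref{lambda}). For the other, let $(A,B)$ and $(A',B')$ be independent, with proportional images. Put $y=Ag_1+Bg_2$ and $y'=A'g_1+B'g_2$. Their coordinates are linear forms over $\gq$ in the entries of $g_1$ and $g_2$. We have
$$
0=\det\big(\Phi(A,B),\Phi(A',B')\big)=\sum_{a,b}h_{1a}h_{2b}\,(y_ay'_b-y'_ay_b).
$$
The right-hand side has degree at most $2$ in each variable. Hence $y_ay'_b=y'_ay_b$ identically, for all $a$ and $b$.

Suppose that two coordinates $y_a,y_b$ are linearly independent. Then $y_a$ divides $y'_a$, say $y'_a=\kappa y_a$ with $\kappa\in\gq$, and the identities give $y'=\kappa y$. This contradicts the independence of $(A,B)$ and $(A',B')$. So $y=l\,u$ for a non-zero linear form $l$ and a non-zero $u\in\gq^m$. The identities then give $y'=l'u$ for another linear form $l'$. Thus all the columns of $A,B,A',B'$ are multiples of $u$. These matrices are symmetric, so they are rational multiples of $uu^t$. They are not all zero, whence $uu^t\in V$, and the two elements span $U_u$.

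(c) If $A,A'\in V$ are independent, then $(A,0)$ and $(A',0)$ do not span a plane $U_u$. Apply (b).
\end{proof}

\begin{alg}\label{alg}
$\;$

\noindent{\it Input:} Quadratic forms over $\gq$ defining $Z$, with $\dim V\geq2$.

\noindent{\it Output:} Three quadratic vector fields $\xi_0,\xi_1,\eta$ with coefficients in $K$.
\begin{itemize}
\item[1.] Compute a basis $A_1,\ldots,A_D$ of $V$.
\item[2.] For $1\leq i\leq D$, compute $w_i=\Phi(A_i,0)=(a_i,a_i')$ and $w_{D+i}=\Phi(0,A_i)=(b_i,b_i')$.
\item[3.] Return the vector fields on $\gc^{D+1}$
$$
\xi_0=\frac{\partial}{\partial s}+\sum_{i=1}^D(a_i+a_i's)\,x_i\frac{\partial}{\partial x_i},\qquad
\xi_1=s\frac{\partial}{\partial s}+\sum_{i=1}^D(b_i+b_i's)\,x_i\frac{\partial}{\partial x_i}.
$$
\item[4.] Return the Lotka--Volterra vector field
$$
\eta=\sum_{i,j=1}^{2D}\det(w_i,w_j)\,x_ix_j\frac{\partial}{\partial x_i}
$$
on the affine space $\{x_1+\cdots+x_{2D}=1\}\cong\gc^{2D-1}$.
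\end{itemize}
\end{alg}

The field $\eta$ is tangent to that hyperplane because the matrix $(\det(w_i,w_j))$ is skew-symmetric, and it is non-zero there by Lemma \ref{code}(c).

\begin{teo}\label{universal}
Let $\xi_0,\xi_1,\eta$ be the output of Algorithm \ref{alg}. Then:
\begin{itemize}
\item[(a)] The map $u\mapsto(-\lambda(u):1)$ is a bijection from $Z(\gq)$ onto the set of points $(t_0:t_1)\in\gp^1(\gc)$ such that $t_0\xi_0+t_1\xi_1$ has a rational first integral.
\item[(b)] The foliation generated by $\eta$ has no rational first integral. All its projections have dimension $2$, and they are in bijection with $Z(\gq)$. The projection attached to $u$ comes from a reduction to the plane, given by two monomials $y,z$, onto the foliation generated by $y\,\partial/\partial y+\lambda(u)\,z\,\partial/\partial z$.
\end{itemize}
\end{teo}

\begin{proof}
For $u\in Z(\gq)$, let $\nu(u)\in\gz^D$ be the coordinate vector of a non-zero multiple of $uu^t$ in the basis $A_1,\ldots,A_D$.

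(a) By (\ref{lambda}), $x^{\nu(u)}$ is a first integral of $\xi_1-\lambda(u)\xi_0$. The map is injective by Lemma \ref{code}(a).

Now suppose that $t_0\xi_0+t_1\xi_1$ has a rational first integral. Lemma \ref{diagonal} provides a non-zero matrix $A=\sum\nu_iA_i$ and a function $p\in\gc(s)^*$ such that
$$
\frac{c+c's}{t_0+t_1s}=\frac{p'}{p},\qquad\text{where }(c,c')=t_0\Phi(A,0)+t_1\Phi(0,A).
$$
The function $p'/p$ vanishes at infinity and has integer residues. If $t_1=0$, then $c=c'=0$, which contradicts the injectivity of $\Phi$. So we may take $t_1=1$, and then $(c,c')=(k,0)$ with $k\in\gz$. Taking the determinant with $\Phi(A,0)$, we get
$$
\det\big(\Phi(A,0),\Phi(0,A)\big)=-k\,h_2^tAg_1 .
$$
By $(*)$ this is a polynomial identity. Its two sides are homogeneous, of degrees $4$ and $2$, so both vanish. In particular $k=0$, since $A\neq0$. By Lemma \ref{code}(b), $A$ is a multiple of $uu^t$ for some $u\in Z(\gq)$. Finally, $t_0=-\lambda(u)$ by (\ref{lambda}).

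(b) Let $\ell_1,\ldots,\ell_{2D}$ be homogeneous coordinates on $\gp^{2D-1}$ and put $\ell_0=\ell_1+\cdots+\ell_{2D}$. These $2D+1$ forms are in general position, and the functions $x_i=\ell_i/\ell_0$ identify $\{\ell_0\neq0\}$ with the affine space of Step 4. By Lemma \ref{code}, the vectors $w_i$ span $\gc^2$ and are linearly independent over $\gq$. So we are in the situation of Theorem \ref{structure}, with $N=2D$, $c=2$, $n=2D-1\geq3$ and $\varphi|_{\gq^N}=\Phi$. For $\rho\in P$,
$$
\omega_\rho(\eta)=\det\Big(\sum_i\rho_iw_i,\ \sum_jx_jw_j\Big)=0 .
$$
Hence $\eta$ generates $\cf_w$. By Lemma \ref{code}(b), the subspaces of $V\oplus V$ of dimension at least $2$ whose image lies in a complex line are exactly the planes $U_u$. Indeed, distinct planes $U_u$ meet only in $0$, so a larger subspace cannot have all its planes of that form. The assertions now follow from Theorem \ref{structure} and (\ref{linear}), with $y=x^{(\nu(u),0)}$ and $z=x^{(0,\nu(u))}$.
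\end{proof}

The algebraic coefficients can be removed, at the price of increasing the degree.

\begin{pro}\label{integer}
From the same input one can compute polynomial vector fields $\tilde\xi_0,\tilde\xi_1,\tilde\eta$ with integer coefficients such that $\tilde\eta$ has no rational first integral and the following conditions are equivalent:
\begin{itemize}
\item[(i)] $Z(\gq)\neq\emptyset$;
\item[(ii)] some member of the pencil spanned by $\tilde\xi_0$ and $\tilde\xi_1$ has a rational first integral;
\item[(iii)] the foliation generated by $\tilde\eta$ has a projection;
\item[(iv)] this foliation reduces to the plane, onto a foliation generated by a diagonal linear vector field.
\end{itemize}
\end{pro}

\begin{proof}
Let $\sigma$ run over the $M$ embeddings of $K$ in $\gc$, and write $\alpha_\sigma=\sigma(\alpha)$. In variables $s$ and $x_{i,\sigma}$, $1\leq i\leq D$, consider
\begin{align*}
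\xi_0'&=\frac{\partial}{\partial s}+\sum_{i,\sigma}\Big(\frac{\sigma(a_i)}{(s-\alpha_\sigma)^2}+\frac{\sigma(a_i')}{(s-\alpha_\sigma)^3}\Big)x_{i,\sigma}\frac{\partial}{\partial x_{i,\sigma}},\\
\xi_1'&=s\frac{\partial}{\partial s}+\sum_{i,\sigma}\Big(\frac{\sigma(b_i)}{(s-\alpha_\sigma)^2}+\frac{\sigma(b_i')}{(s-\alpha_\sigma)^3}\Big)x_{i,\sigma}\frac{\partial}{\partial x_{i,\sigma}}.
\end{align*}
Make the invertible linear substitution $x_{i,\sigma}=\sum_{k=0}^{M-1}\alpha_\sigma^ky_{i,k}$. In the new coordinates, Galois conjugation permutes the summands, so both vector fields are defined over $\gq$. Multiplying both by one suitable integer multiple of $(s^M-2)^3$ gives $\tilde\xi_0$ and $\tilde\xi_1$.

We apply Lemma \ref{diagonal} to $t_0\xi_0'+t_1\xi_1'$. A logarithmic derivative has only simple poles. So there is a rational first integral if, and only if, there are matrices $A_\sigma\in V$, not all zero, such that
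$$
t_0\,\sigma\Phi(A_\sigma,0)+t_1\,\sigma\Phi(0,A_\sigma)=0\qquad\text{for all }\sigma .
$$
By Lemma \ref{code}(b), this happens for some $(t_0:t_1)$ exactly when $Z(\gq)\neq\emptyset$. Thus (i) and (ii) are equivalent.

For $1\leq i\leq2D$, let $w_{i,\sigma}\in\bigoplus_\sigma\gc^2$ be the vector whose component of index $\sigma$ is $\sigma(w_i)$ and whose other components are zero. These $N=2DM$ vectors are linearly independent over $\gq$, and they span the whole space, of dimension $c=2M$. Put $n=N-c+1\geq3$ and consider the linear forms on $\gp^n$
$$
\ell_0=X_0,\qquad \ell_{i,\sigma}=\sum_{k=0}^n(\alpha_\sigma+i)^kX_k .
$$
The numbers $\alpha_\sigma+i$ are non-zero. They are also distinct, because conjugate numbers have the same trace and so cannot differ by a non-zero integer. By Vandermonde's determinant, the forms are in general position.

Let $\cf$ be the logarithmic foliation defined by these data. Galois conjugation permutes the forms $\ell_{i,\sigma}$ and, in the same way, the equations $\sum_i\rho_{i,\sigma}\sigma(w_i)=0$ which define $P$. Hence $\cf$ is defined over $\gq$. In the chart $X_0=1$, linear algebra gives a generator with one component equal to $1$. Its components lie in $\gq(X_1,\ldots,X_n)$, and clearing denominators gives $\tilde\eta$. It has no rational first integral by Theorem \ref{structure}(a).

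Identify $\gq^N$ with $\bigoplus_\sigma(V\oplus V)$. A plane $U_u$ placed in one summand shows that (i) implies (iv), and (iv) implies (iii). Assume (iii). By Theorem \ref{structure}(b), there are independent vectors $\nu=(\nu_\sigma)$ and $\nu'=(\nu'_\sigma)$ in $\gq^N$ with $\varphi(\nu')=\lambda\varphi(\nu)$ for some $\lambda\in\gc$. Since $\varphi$ is injective on $\gq^N$, we have $\lambda\notin\gq$. Choose $\sigma$ with $\nu_\sigma\neq0$. Then $\sigma\Phi(\nu'_\sigma)=\lambda\,\sigma\Phi(\nu_\sigma)$. So $\nu_\sigma$ and $\nu_\sigma'$ are independent and $\det(\Phi(\nu_\sigma),\Phi(\nu'_\sigma))=0$. Lemma \ref{code}(b) gives (i).
\end{proof}

We can now answer the questions of the Introduction. We say that $fg^\lambda$ is a \emph{Darboux first integral} of $\xi$ if $f,g$ are non-zero rational functions, $\lambda\in\gc$, and the form $df/f+\lambda\,dg/g$ is non-zero and vanishes on $\xi$.

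\begin{teo}\label{undec}
Consider the following problems on polynomial vector fields in any number of variables.
\begin{itemize}
\item[(1)] Given $\xi_0$ and $\xi_1$, does some member of the pencil they span have a rational first integral?
\item[(2)] Given $\xi$, does its foliation have a projection?
\item[(3)] Given $\xi$, does its foliation reduce to the plane?
\item[(4)] Given $\xi$, does it have a Darboux first integral of the form $fg^\lambda$?
\end{itemize}
Hilbert's tenth problem over $\gq$ reduces to each of them. Hence, by {\rm\cite{oai}}, none of them is decidable. This holds when the input is restricted to quadratic vector fields with real algebraic coefficients, and also when it is restricted to vector fields with integer coefficients. In (2), (3) and (4), one may further assume that $\xi$ has no rational first integral.
\end{teo}

\begin{proof}
Given a polynomial $F$, Lemma \ref{robinson} produces quadratic forms such that $Z(\gq)\neq\emptyset$ if, and only if, $F$ has a rational zero. Theorem \ref{universal} and Proposition \ref{integer} then give the reductions to (1), (2) and (3).

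For (4), use the same fields $\eta$ and $\tilde\eta$. If $Z(\gq)\neq\emptyset$, the reduction $(y,z)$ onto a diagonal linear foliation gives a Darboux first integral $zy^{-\lambda}$. Conversely, let $fg^\lambda$ be a Darboux first integral of $\xi\in\{\eta,\tilde\eta\}$. If $f$ and $g$ were algebraically dependent, then $df/f+\lambda\,dg/g$ would be a non-zero multiple of $dh$, where $h$ is a non-constant one among $f,g$. Then $h$ would be a rational first integral, and there is none. So $f$ and $g$ are independent, $\xi g\neq0$, and $\xi f/\xi g=-\lambda f/g$. This is a reduction to the plane, and therefore $Z(\gq)\neq\emptyset$.
\end{proof}

\begin{cor}\label{nobound}
Granted the theorem of {\rm\cite{oai}}, in either class of vector fields of Theorem \ref{undec} there is no computable function of the input which bounds, on all the affirmative instances,
\begin{itemize}
\item[(a)] the least degree of a rational first integral of a member of the pencil, or
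\item[(b)] the least degree of a pair $(f,g)$ reducing the foliation to the plane.
\end{itemize}
\end{cor}

\begin{proof}
Fix a degree. The existence of $(t_0:t_1)$ and of a first integral of at most that degree is a first-order statement over $\gc$, with algebraic parameters, in finitely many unknown coefficients. So elimination decides it. A bound as in (a) would therefore decide problem (1).

Elimination also decides the existence of $f,g$ of bounded degree such that
$$
df\wedge dg\neq0,\qquad \xi f\neq0,\qquad df\wedge dg\wedge d(\xi g/\xi f)=0 .
$$
Every reduction to the plane satisfies these conditions, and every pair satisfying them gives a two-dimensional projection. Applied to $\eta$ or $\tilde\eta$, a bound as in (b) would thus decide whether $Z(\gq)\neq\emptyset$.
\end{proof}

\begin{rem}\label{limits}
For one fixed member of our pencils, the existence of a rational first integral is a linear condition on the exponent $\nu$, and it is easy to decide. The Diophantine equations appear only when one eliminates an unknown complex number, namely the parameter of the pencil or the eigenvalue ratio $\lambda$ of the target. This is why the method says nothing about rational first integrals of a single vector field.
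\end{rem}

We end with two examples, which do not depend on \cite{oai}.

\begin{exa}
Let $Z$ be the conic $u_1^2+u_2^2=\kappa u_3^2$, with $\kappa\in\gq^*$. Then $V$ is defined by $A_{11}+A_{22}=\kappa A_{33}$ and has coordinates $(A_{11},A_{22},A_{12},A_{13},A_{23})$. Algorithm \ref{alg} gives a pencil on $\gc^6$ and a Lotka--Volterra system on $\gc^9$.

For $\kappa=1$, the members with a rational first integral correspond to the Pythagorean triples, taken with signs and up to scaling. For $u=(3,4,5)$, the field $\xi_1-\lambda(u)\xi_0$ has the first integral
$$
y=x_1^9x_2^{16}x_3^{12}x_4^{15}x_5^{20}.
$$
The monomials $y$ and $z=x_6^9x_7^{16}x_8^{12}x_9^{15}x_{10}^{20}$ reduce $\eta$ to the equation $dz/dy=\lambda(u)z/y$. The other triples give infinitely many other projections.

For $\kappa=3$ the conic has no rational point. So no member of the pencil has a rational first integral, and the order of $\eta$ cannot be lowered, even by an algebraic change of variables (Remark \ref{covers}).
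\end{exa}

\begin{exa}
Let $Z\subset\gp^5$ be the image of Selmer's cubic $3a^3+4b^3+5c^3=0$ under the quadratic Veronese map. It is cut out by the Veronese quadrics and by the three quadrics obtained by multiplying the cubic by $a$, $b$ and $c$. This curve has points over $\mathbb R$ and over every field $\gq_p$, but none over $\gq$ \cite{sel}. Hence no member of the associated pencil has a rational first integral, although the equations for the exponents of such an integral can be solved in every completion of $\gq$.
\end{exa}

\begin{thebibliography}{99}
\footnotesize
\bibitem{ax} J. Ax, On Schanuel's conjectures, {\it Ann. Math.} {\bf 93} (1971), 252--268.
\bibitem{bou} D. Boucher, About the polynomial solutions of homogeneous linear differential equations depending on parameters, in {\it Proc. ISSAC '99}, ACM, 1999, 261--268.
\bibitem{bru} M. Brunella, {\it Birational Geometry of Foliations}, IMPA Monographs {\bf 1}, Springer, 2015.
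\bibitem{bfs} J.F. Buss, G.S. Frandsen and J.O. Shallit, The computational complexity of some problems of linear algebra, {\it J. Comput. System Sci.} {\bf 58} (1999), 572--596.
\bibitem{car} M. Carnicer, The Poincar\'e problem in the nondicritical case, {\it Ann. Math.} {\bf 140} (1994), 289--294.
\bibitem{cln} D. Cerveau and A. Lins Neto, Holomorphic foliations in $\mathbf{CP}(2)$ having an invariant algebraic curve, {\it Ann. Inst. Fourier} {\bf 41} (1991), 883--903.
\bibitem{dar} G. Darboux, M\'emoire sur les \'equations diff\'erentielles alg\'ebriques du premier ordre et du premier degr\'e, {\it Bull. Sci. Math.} (2) {\bf 2} (1878), 60--96, 123--144, 151--200.
\bibitem{dl} J. Denef and L. Lipshitz, Decision problems for differential equations, {\it J. Symbolic Logic} {\bf 54} (1989), 941--950.
\bibitem{gm1} C. Galindo and F. Monserrat, Algebraic integrability of foliations of the plane, {\it J. Differential Equations} {\bf 231} (2006), 611--632.
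\bibitem{gm2} C. Galindo and F. Monserrat, The Poincar\'e problem, algebraic integrability and dicritical divisors, arXiv:1110.2973.
\bibitem{gmp} C. Galindo, F. Monserrat and E. P\'erez-Callejo, Algebraic integrability with bounded genus, arXiv:2401.09397.
\bibitem{hlz} B. Huang, K. Liu and L. Zhang, The Poincar\'e problem for rational first integrals, arXiv:2612.32200.
\bibitem{kol} E.R. Kolchin, Algebraic groups and algebraic dependence, {\it Amer. J. Math.} {\bf 90} (1968), 1151--1164.
\bibitem{kor} M. Korda, Lyapunov stability of polynomial vector fields is undecidable, arXiv:2609.22058.
\bibitem{l-n} A. Lins Neto, Some examples for the Poincar\'e and Painlev\'e problems, {\it Ann. Sci. \'Ec. Norm. Sup.} {\bf 35} (2002), 231--266.
\bibitem{mat} Yu. Matiyasevich, {\it Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{mp} R. Moosa and A. Pillay, Some model theory of fibrations and algebraic reductions, {\it Selecta Math.} {\bf 20} (2014), 1067--1082.
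\bibitem{mo} J. Moulin Ollagnier, Rational integration of the Lotka--Volterra system, {\it Bull. Sci. Math.} {\bf 123} (1999), 437--466.
\bibitem{oai} OpenAI, Hilbert's tenth problem over the rational numbers, preprint, September 2026, {\tt github.com/openai/math}.
\bibitem{pai} P. Painlev\'e, {\it Le\c cons sur la th\'eorie analytique des \'equations diff\'erentielles, profess\'ees \`a Stockholm}, Hermann, 1897.
\bibitem{ps} J.V. Pereira and R. Svaldi, Effective algebraic integration in bounded genus, {\it Algebr. Geom.} {\bf 6} (2019), 454--485.
\bibitem{poi} H. Poincar\'e, Sur l'int\'egration alg\'ebrique des \'equations diff\'erentielles du premier ordre et du premier degr\'e, {\it Rend. Circ. Mat. Palermo} {\bf 5} (1891), 161--191.
\bibitem{ros} M. Rosenlicht, On Liouville's theory of elementary functions, {\it Pacific J. Math.} {\bf 65} (1976), 485--492.
\bibitem{sel} E.S. Selmer, The Diophantine equation $ax^3+by^3+cz^3=0$, {\it Acta Math.} {\bf 85} (1951), 203--362.
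\bibitem{ss} C. Spicer and R. Svaldi, Effective generation for foliated surfaces: results and applications, {\it J. Reine Angew. Math.} {\bf 795} (2023), 45--84.
\end{thebibliography}
\end{document}
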